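# A short proof of the sharp visibility bounds for Brownian interlacements, Poisson cylinders and Boolean models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mu and Sapozhnikov determined, up to constant factors, the probability of seeing to distance $r$ through Brownian interlacements, Poisson cylinders and Boolean models. We give a short proof of their theorem in all cases. The main observation is that four pivots about endpoints translate a segment sideways. By a triangle inequality, this reduces the correlation estimate for two tilted tubes to an estimate for a single tube.

## 1. Introduction

Let $\mathcal C\subset\mathbb R^d$ be a random closed set. Call $y$ *visible* if $[0,y]\cap\mathcal C=\emptyset$, and put
$$f(r)=\mathsf P[re_1\text{ is visible}],\qquad P_{\rm vis}(r)=\mathsf P[\text{some $y$ with $|y|=r$ is visible}].$$
Write $K^t$ for the closed $t$-neighbourhood of $K$, $\sigma$ for the uniform probability on the unit sphere, and $\pi_u$ for the orthogonal projection onto $u^\perp$.

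Each model has an intensity $\alpha>0$ and an isometry-invariant function $\Phi$ on compact sets, with $\Phi(\lambda K)=\lambda^k\Phi(K)$.

| Model | $\Phi(K)$ | $k$ |
|---|---|---|
| Brownian interlacements, $d\ge3$ | Newtonian capacity $\operatorname{cap}(K)$ | $d-2$ |
| Poisson cylinders, $d\ge2$ | $\int\operatorname{vol}_{d-1}(\pi_uK)\,\sigma(du)$ | $d-1$ |
| Boolean model, $d\ge2$ | $\operatorname{vol}_d(K)$ | $d$ |

In the first two models, $\rho>0$ is a constant and $\mathcal C=\mathcal S^\rho$. Here $\mathcal S$ is the trace of a Poisson cloud of Brownian paths [9] or lines [10], with $\mathsf P[\mathcal S\cap K=\emptyset]=e^{-\alpha\Phi(K)}$.

In the Boolean model, $\mathcal C$ is the union of closed balls centred at a Poisson process of intensity $\alpha$. The radii are independent copies of an arbitrary random variable $\rho\ge0$ that is not almost surely zero.

In all three models,
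$$\mathsf P[\mathcal C\cap K=\emptyset]=\exp\big(-\alpha\,\mathsf E\,\Phi(K^\rho)\big)\qquad\text{for compact }K.\tag{1}$$

**Theorem** (Mu and Sapozhnikov [4, Theorem 1.1]). *Let*
$$\delta=\delta(r)=\begin{cases}r^{-1}\log^2r&\text{for interlacements in }\mathbb R^3,\\ 1&\text{for cylinders in }\mathbb R^2,\\ r^{-1}&\text{in all other cases, that is, when }k\ge2.\end{cases}$$
*There are $c,C\in(0,\infty)$, depending only on $d$, $\alpha$ and the law of $\rho$, such that for all $r\ge1$ (for interlacements, $r\ge2$),*
$$c\,(r/\delta)^{d-1}f(r)\le P_{\rm vis}(r)\le C\,(r/\delta)^{d-1}f(r).$$

### Previous work

Calka, Michel and Porret-Blanc [1] estimated $\log P_{\rm vis}$ for Boolean models with constant radius. For interlacements, Elias and Tykesson [2] proved $P_{\rm vis}\le Cr^{2(d-1)}f$ for $d\ge3$ and $P_{\rm vis}\ge cr^{d-1}f$ for $d\ge4$. The sharp bounds are from [4]. The same authors later proved a limit law on the scale $\delta$ [5] and an extension to polygonal lines of sight [6]. Both [4] and [6] prove their correlation estimates separately for each model. I know of no simpler proof of the theorem than that of [4].

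### What is new

We keep the moment method of [2, 4], recalled in Section 2, and replace the estimates that make up most of [4].

* **Lower bound.** For interlacements, [4] uses escape estimates near a tube, two regimes of angles, and a corridor construction. For the other models it estimates the volume of the difference of two tilted tubes and controls angles under projection. We use one triangle inequality instead (Section 3), valid for all angles and all three models.
* **Upper bound.** Scaling replaces the Brownian estimates for $d\ge4$. For $d=3$, concavity of capacity in the radius replaces the decomposition of the tube and the iterated exit estimate.

The only capacity we estimate is that of a single straight tube. No lemma from [2, 4, 5, 6] is assumed.

### Classical facts used

We normalise capacity so that the unit ball has capacity $1$; this only rescales $\alpha$. Besides invariance and scaling, we use three textbook facts about a compact set $K$; see [8, Chapter 3] and [3, Chapter 11].

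* **(C1)** If $K\subset B(0,R)$, then $\operatorname{cap}(K)$ is $R^{d-2}$ times the probability that Brownian motion started uniformly on $\partial B(0,R)$ hits $K$.
* **(C2)** There is a measure $\mu_K$ on $\partial K$ of mass $\operatorname{cap}(K)$ such that $\int|z-p|^{2-d}\mu_K(dz)=1$ for every interior point $p$ of $K$.
* **(C3)** In $\mathbb R^3$, $\operatorname{cap}(K)\le\frac1{4\pi}\int|\nabla\psi|^2$ for every Lipschitz function $\psi$ that equals $1$ on $K$ and tends to $0$ at infinity.

## 2. Reduction to two estimates

If $\mathsf E\rho^d=\infty$ in the Boolean model, then the origin is almost surely covered and $P_{\rm vis}=f=0$. So assume $\mathsf E\rho^d<\infty$.

For $r\le r_0$ we have $0<f(r_0)\le f(r)\le P_{\rm vis}(r)\le1$. It therefore suffices to treat large $r$, and then $\delta\le1$.

For interlacements and cylinders **we take $\rho=1$**. This is allowed because a dilation replaces $(\alpha,\rho,r)$ by $(\alpha\rho^k,1,r/\rho)$, and $\delta(r/\rho)$ is comparable to $\delta(r)$. Constants $c,C$ may change from line to line.

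Fix $x=re_1$. For $t\ge0$, and $y$ of length $r$ at angle $\theta\in[0,\pi]$ to $x$, put
$$T_y(t)=[0,y]^t,\qquad F(t)=\Phi(T_x(t)),\qquad g_t(\theta)=\Phi\big(T_x(t)\cup T_y(t)\big)-F(t).$$
Set $F(t)=0$ for $t<0$. We will prove
$$\mathsf E\big[F(\rho)-F(\rho-\delta/2)\big]\le C,\tag{U}$$
$$\mathsf E\,g_\rho(\theta)\ge\begin{cases}c\,r\sin\theta&\text{for planar cylinders},\\ c\,\delta^{-1}\min(1,r\sin\theta)&\text{otherwise}.\end{cases}\tag{L}$$

**(U) gives the upper bound.** Suppose some $y\in B(x,\delta/2)$ is visible. Every point of $[0,x]$ is within $\delta/2$ of $[0,y]$. So $x$ is visible once all obstacle radii are reduced by $\delta/2$, with smaller balls deleted. By (1) and (U), this event has probability $e^{-\alpha\mathsf EF(\rho-\delta/2)}\le Cf(r)$. Now cover the sphere of radius $r$ by $C(r/\delta)^{d-1}$ rotated copies of $B(x,\delta/2)$ and take a union bound.

**(L) gives the lower bound.** Let $X=\sigma\{u:ru\text{ is visible}\}$, so that $\mathsf EX=f(r)$. By (1) and (L),
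$$\frac{\mathsf EX^2}{f(r)}=c_d\int_0^\pi e^{-\alpha\mathsf Eg_\rho(\theta)}\sin^{d-2}\theta\,d\theta\le Ce^{-c/\delta}+C\int_0^\infty e^{-cr\theta/\delta}\theta^{d-2}\,d\theta.$$
The term $Ce^{-c/\delta}$ is absent for planar cylinders, and in every other case $1/\delta\ge\sqrt r$. Hence $\mathsf EX^2\le C(\delta/r)^{d-1}f(r)$. By Cauchy–Schwarz,
$$P_{\rm vis}(r)\ge\mathsf P[X>0]\ge\frac{(\mathsf EX)^2}{\mathsf EX^2}\ge c\,(r/\delta)^{d-1}f(r).$$

## 3. Walking a tube sideways

For compact sets $K$ in any fixed ball, $\Phi(K)$ is the measure of the set of objects that hit $K$. The objects are points, lines or, by (C1), Brownian paths. Therefore
$$D(A,A'):=\Phi(A\cup A')-\Phi(A)$$
is the measure of the set of objects that *hit $A'$ and miss $A$*.

It follows that $D(A,A')$ is nonincreasing in $A$, nondecreasing and subadditive in $A'$, and at most $\Phi(A')$. Moreover,
$$D(A,A'')\le D(A,A')+D(A',A''),\tag{2}$$
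because an object that hits $A''$ and misses $A$ either hits $A'$ or misses it.

**Lemma 1 (four pivots make a translation).** *Let $T=T_x(t)$ and $v\perp x$. Suppose that $|v|=2r\sin\theta$, or that $d\ge3$ and $|v|\le2r\sin\theta$. Then*
$$D(T,T+v)\le4g_t(\theta).$$

*Proof.* Choose $w$ orthogonal to $x$ and $v$ with $|w|^2=r^2\sin^2\theta-|v|^2/4$. Either hypothesis makes this possible. The vectors
$$y=x\cos\theta+w+v/2,\qquad y'=x\cos\theta+w-v/2$$
have length $r$, make angle $\theta$ with $x$, and satisfy $y-y'=v$. Consider the five segments
$$[0,x],\quad[0,y],\quad[y-x,y],\quad[v,y],\quad[v,v+x].$$
Consecutive segments share an endpoint, namely $0,y,y,v$ in turn. Seen from that endpoint, they are given by the pairs of vectors $(x,y)$, $(-y,-x)$, $(-x,-y')$ and $(y',x)$.

Each consecutive pair is therefore congruent to $([0,x],[0,y])$, and $D$ equals $g_t(\theta)$ on its pair of $t$-neighbourhoods. Apply (2). ∎

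**Lemma 2 (from two tubes to one).** *If $d\ge3$, then for all $\theta\in[0,\pi]$,*
$$g_1(\theta)\ge c\min(1,r\sin\theta)\,\big(F(8)-F(1)-C\big).$$

*Proof.* We may assume $\sin\theta>0$. Let $T=T_x(1)$. Cover the ball of radius $8$ in $x^\perp$ by $m=m(d)$ unit balls with centres $v_1,\dots,v_m$ in that ball. Then
$$T_x(8)\subset B(0,8)\cup B(x,8)\cup\bigcup_{i=1}^m(T+v_i).$$
Let $n=\lceil4/(r\sin\theta)\rceil$, so that $|v_i/n|\le2r\sin\theta$. By (2), translation invariance and Lemma 1,
$$D(T,T+v_i)\le nD(T,T+v_i/n)\le4n\,g_1(\theta).$$
Hence
$$F(8)-F(1)=D(T,T_x(8))\le2\Phi(B(0,8))+4mn\,g_1(\theta).$$
Finally, $n\le5/\min(1,r\sin\theta)$. ∎

For interlacements and cylinders in $d\ge3$ we have $\delta\to0$. By Lemma 2, (L) then follows for large $r$ from
$$F(8)-F(1)\ge c/\delta.\tag{L$'$}$$

## 4. A single tube

Let $\varphi(s)=\Phi([0,se_1]^1)$. This function is nondecreasing and subadditive, and scaling gives
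$$F(t)=t^k\varphi(r/t)\qquad(t>0).\tag{3}$$
It is also concave. Indeed, the increment
$$\varphi(s+h)-\varphi(s)=D\big([-se_1,0]^1,[0,he_1]^1\big)$$
is nonincreasing in $s$. So $\varphi$ is midpoint concave and, being monotone, concave.

**Lemma 3.** *Let $\Phi=\operatorname{cap}$ and $s>2$. If $d\ge4$, then $\varphi(s)\ge s/4$. If $d=3$, then*
$$\frac{s}{2\log(2s)}\le\varphi(s)\le\frac{s}{2\log(s/2)}.$$

The methods here are known. The lower bounds integrate the equilibrium potential along the axis, as in [5, Lemma 2.1]. The upper bound is Szegő's method of parallel surfaces [7].

*Proof.* Let $K=[0,se_1]^1$. For $z\in\partial K$ and $0\le u\le s$ we have $|z-ue_1|\ge\max(1,|z_1-u|)$. Integrating (C2) along the axis gives
$$s=\int\!\!\int_0^s|z-ue_1|^{2-d}\,du\,\mu_K(dz)\le\varphi(s)\int_{-s/2}^{s/2}\max(1,|u|)^{2-d}\,du.$$
The last integral is at most $4$ if $d\ge4$. If $d=3$, it equals $2+2\log(s/2)\le2\log(2s)$.

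For the upper bound, put $a=s/2$ and $L=\log(1+a)$. Let $\psi=1$ on $K$, and let $\psi=L^{-1}\log(1+a/\tau)$ at distance $\tau\ge1$ from $[0,se_1]$. The surface at distance $\tau$ has area $4\pi\tau(\tau+a)$, and on it $|\nabla\psi|=a/(L\tau(\tau+a))$. By (C3),
$$\varphi(s)\le\frac{a^2}{L^2}\int_1^\infty\frac{d\tau}{\tau(\tau+a)}=\frac aL\le\frac{s}{2\log(s/2)}.\qquad∎$$

## 5. Proof of (U) and (L)

### Interlacements with $d\ge4$ and cylinders with $d\ge3$

Here $k\ge2$ and $\delta=1/r$. Subadditivity gives $\varphi(r)\le Cr$. Also $\varphi(r)\ge cr$. For interlacements this is Lemma 3. For cylinders it holds because $\pi_uT_x(1)$ contains a right cylinder of height $r|\pi_ue_1|$ over a $(d-2)$-dimensional unit ball.

By (3) and monotonicity, $F(1-\delta/2)\ge(1-\delta/2)^k\varphi(r)$. By (3) and subadditivity, $F(8)\ge8^{k-1}\varphi(r)$. Thus
$$F(1)-F(1-\delta/2)\le\tfrac12k\delta\,\varphi(r)\le C,\qquad F(8)-F(1)\ge7\varphi(r)\ge cr.$$
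These are (U) and (L′).

### Interlacements with $d=3$

Here $F(t)=t\varphi(r/t)$, and Lemma 3 gives
$$F(\tfrac12)\ge\frac r{2\log(4r)},\qquad F(1)\le\frac r{2\log(r/2)},\qquad F(8)\ge\frac r{2\log(r/4)}.$$
Subtracting, and recalling that $1/\delta=r/\log^2r$, we get
$$F(8)-F(1)\ge c/\delta,\qquad F(1)-F(\tfrac12)\le C/\delta.$$
The first inequality is (L′).

The concave function $\varphi$ is an infimum of affine functions $s\mapsto p+qs$. So $F$ is the infimum of the functions $t\mapsto pt+qr$, and is concave too. This gives (U):
$$F(1)-F(1-\delta/2)\le\delta\,\big(F(1)-F(\tfrac12)\big)\le C.$$

### Boolean models

For $t\ge0$ we have $F(t)=\kappa_{d-1}t^{d-1}r+\kappa_dt^d$, where $\kappa_j$ is the volume of the unit ball in $\mathbb R^j$. On $(-\infty,\rho]$, the function $F$ has Lipschitz constant at most $Cr(1+\rho^d)$. Since $\delta=1/r$ and $\mathsf E\rho^d<\infty$, (U) follows.

For (L), let $\rho>0$ and $T=T_x(\rho)$, and take $v\perp x$ with $|v|=2r\sin\theta>0$. A line parallel to $v$ meets $T$ in an interval of some length $\ell\le2\rho$. It meets $(T+v)\setminus T$ in a set of length $\min(\ell,|v|)\ge\ell\min(1,|v|/(2\rho))$. By Lemma 1 and Fubini,
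$$4g_\rho(\theta)\ge F(\rho)\min\Big(1,\frac{r\sin\theta}\rho\Big)\ge\kappa_{d-1}\,\rho^{d-2}\min(\rho,1)\cdot r\min(1,r\sin\theta).$$
Taking expectations gives (L).

### Cylinders with $d=2$

The projection of $T_x(t)\cup T_y(t)$ onto the line spanned by a unit vector $u$ is an interval of length
$$2t+\tfrac12\big(|x\cdot u|+|y\cdot u|+|(x-y)\cdot u|\big).$$
The average of $|z\cdot u|$ over $u$ is $2|z|/\pi$. Hence
$$F(t)=2t+\frac{2r}\pi,\qquad g_1(\theta)=\frac{|x-y|}\pi\ge\frac{r\sin\theta}\pi.$$
These give (U) and (L), and the theorem is proved. ∎

**Remark.** The proof also covers the $\rho$-neighbourhood of an isometry-invariant Poisson process of $j$-dimensional flats, for $1\le j\le d-2$. There $\Phi$ is the mean volume of the projection onto a $(d-j)$-dimensional subspace, so $k=d-j\ge2$. The first case of Section 5 applies in the same way and gives the theorem with $\delta=1/r$.
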